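\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\sw}{\operatorname{SW}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\MMS}{\operatorname{MMS}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}

\title{\bfseries Sharp Bounds on the Price of Fairness for Indivisible Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The price of a fairness notion is the largest factor by which imposing it can reduce social welfare. For $n$ agents with scaled subadditive valuations, Barman, Bhaskar, and Shah (2020) proved that the price of envy-freeness up to one good (EF1) is at most $16\sqrt n$, which is tight up to a constant factor.

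We determine this price up to a vanishing additive error: it is $\frac{\sqrt n}{2}+1+o(1)$. The same formula holds for EFX when goods may be left unallocated. For additive valuations, the prices of EF1 and of the $\frac12$-approximate maximin share guarantee ($\frac12$-MMS) both lie between $\frac{\sqrt n}{2}+\frac12-o(1)$ and $\frac{\sqrt n}{2}+1+o(1)$. For unscaled subadditive valuations, the price of EF1 is exactly $n$. Finally, for additive valuations, the price of $\alpha$-MMS is $\Theta(\sqrt n)$ for every fixed $\alpha\in(0,1)$, which answers a question of Barman et al.
\end{abstract}

\section{Introduction}

How much welfare must be given up to divide indivisible goods fairly? The answer depends on the notion of fairness, and two notions have become standard. An allocation is \emph{envy-free up to one good} (EF1) if any envy toward a bundle disappears once some good is deleted from it~\cite{Lipton,Budish}. It is \emph{$\alpha$-MMS} if each agent obtains an $\alpha$ fraction of her \emph{maximin share}, the value she can secure by forming $n$ bundles and choosing last~\cite{Budish}. The \emph{price} of such a notion is the worst-case ratio of the optimal social welfare to the best welfare of a fair allocation~\cite{BFT,CKKK}.

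Suppose that valuations are scaled, so that every agent has total value $1$. Bei et al.~\cite{Bei} showed that the price of EF1 is $\Omega(\sqrt n)$, with a leading constant of $\frac12$. Barman, Bhaskar, and Shah~\cite{BBS} matched the order of growth. They proved upper bounds of $16\sqrt n$ for EF1 under subadditive valuations and $15\sqrt n$ for $\frac12$-MMS under additive valuations. This left a large constant-factor gap. They also asked for the prices of $\alpha$-MMS with $\alpha>\frac12$, of groupwise MMS (GMMS), and of envy-freeness up to any good (EFX).

\paragraph{Our contributions.}
Our main result (Theorem~\ref{thm:ef1}) is that the price of EF1 for scaled subadditive valuations is
\[
\frac{\sqrt n}{2}+1+o(1).
\]
The upper bound is $\frac{\sqrt n}{2}+1+\frac{1}{2\sqrt n}$ for every $n$, and a new construction matches it up to $O(n^{-1/4})$. Additive valuations already force $\frac{\sqrt n}{2}+\frac12-o(1)$. For unscaled subadditive valuations we lower the bound $2n$ of~\cite{BBS} to the exact value $n$.

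The proof in~\cite{BBS} takes the better of two allocations, one with welfare $\Omega(1)$ and one that follows an optimal allocation. The sharp constant calls for one allocation that collects both contributions in full. We obtain it by attaching prices to bundles, so that each agent's value splits into a price and a surplus. The prices and the smallest surplus account for welfare about $1$. In the critical regime, where the optimal welfare $\OPT$ is of order $\sqrt n$, the remaining surplus accounts for about $\OPT^2/n$. The sum of the two is at least $2\OPT/\sqrt n$.

The same algorithm gives the upper bound for EFX with unallocated goods and, under additive valuations, for $\frac12$-MMS and $\frac12$-GMMS. A separate sampling argument turns existence theorems for approximate MMS into welfare guarantees. It shows that the price of $\alpha$-MMS is $\Theta(\sqrt n)$ for every fixed $\alpha\in(0,1)$ (Theorem~\ref{thm:mms}).

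These results are existential, and we do not show that our main algorithm runs in polynomial time. A polynomial-time variant in the appendix achieves the ratio $\sqrt n+2$ against any given allocation.

\paragraph{Related work.}
For divisible resources, Bertsimas et al.~\cite{BFT} bounded the price of maximizing Nash welfare by $n/(2\sqrt n-1)$. That rule loses a factor $\Theta(n)$ for indivisible goods~\cite{Bei}. For additive valuations, the price of EF1 is $8/7$ for two scaled agents~\cite{Bei,Li} and $n$ for unscaled agents~\cite{Bu}, and the price of EFX with unallocated goods is $\Theta(\sqrt n)$ for scaled agents~\cite{Bu}. Other work treats ternary valuations~\cite{KV} and the welfare of envy-cycle elimination~\cite{CS}. To our knowledge, the leading constant for scaled valuations was not known, even in the additive case.

We use several existing ideas. Allocating minimal envied sets is due to Chaudhury et al.~\cite{CKMS}, and counting the bundles that meet each bundle of an optimal allocation is due to~\cite{BBS}. Our prices are equilibrium prices of an assignment market, which are closely related to envy-eliminating subsidies~\cite{HS}. We update them by a step of the Hungarian method~\cite{Kuhn}, relying on the classical principle that an extra item benefits all buyers~\cite{DG}. Our new ingredient is to define minimality through surpluses rather than values, which lets these ideas work together.

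\section{Preliminaries}\label{sec:prelim}

There is a set $[n]=\{1,\dots,n\}$ of agents and a set $[m]$ of goods. We write $x^+=\max\{x,0\}$.

\paragraph{Agent valuations.}
Agent $i$ has a monotone valuation $v_i:2^{[m]}\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. It is \emph{subadditive} if $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T$, and \emph{additive} if equality holds whenever $S$ and $T$ are disjoint. Valuations are \emph{scaled} if $v_i([m])=1$ for all $i$.

\paragraph{Allocations.}
A \emph{partial allocation} $\calP=(P_1,\dots,P_n)$ consists of disjoint, possibly empty, bundles. Its \emph{pool} is the set $U$ of unallocated goods. It is an \emph{allocation} if $U=\emptyset$. Agent $i$ \emph{envies} a set $S$ if $v_i(S)>v_i(P_i)$.

\paragraph{Fairness.}
Let $\MMS_i^k(G)$ be the maximum, over partitions of $G$ into $k$ bundles, of the least value that $i$ has for one of the bundles. Let $\MMS_i=\MMS_i^n([m])$.

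\begin{definition}[EF1 and EFX]
A partial allocation is \emph{EF1} if, for every agent $i$ and nonempty bundle $P_j$, there is $g\in P_j$ such that $i$ does not envy $P_j\setminus\{g\}$. It is \emph{EFX} if nobody envies a proper subset of a bundle.
\end{definition}

\begin{definition}[$\alpha$-MMS and $\alpha$-GMMS]
An allocation $\calA$ is \emph{$\alpha$-MMS} if $v_i(A_i)\ge\alpha\MMS_i$ for all $i$. It is \emph{$\alpha$-GMMS} if $v_i(A_i)\ge\alpha\MMS_i^{|J|}(\bigcup_{j\in J}A_j)$ for all $J\subseteq[n]$ and $i\in J$.
\end{definition}

\paragraph{Price of fairness.}
The social welfare of $\calP$ is $\sw(\calP)=\sum_i v_i(P_i)$. We fix an allocation $\calW=(W_1,\dots,W_n)$ of maximum welfare $\OPT$ and write $w_i=v_i(W_i)$. The price of a fairness notion is the supremum, over instances with $n$ agents, of $\OPT$ divided by the largest welfare of a fair allocation. For EFX we follow~\cite{Bu,Li} and admit partial allocations.

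\paragraph{Known results.}
We use the following three facts. The third is needed only for $\alpha$-MMS with $\alpha>\frac12$.

\begin{fact}[Envy-cycle elimination~\cite{Lipton}]\label{fact:lipton}
Any partial allocation can be completed in polynomial time by two kinds of steps: permuting the bundles without lowering any agent's value, and adding a pool good to a bundle that nobody envies. These steps preserve EF1.
\end{fact}

\begin{fact}[Secretive EF1~\cite{ABR,Igarashi}]\label{fact:secretive}
For monotone valuations, any set of goods can be split into $n$ bundles with the following property. Whichever bundle agent $1$ takes, the others can be assigned to agents $2,\dots,n$ so that each of these agents satisfies the EF1 condition toward all $n$ bundles.
\end{fact}

\begin{fact}[Existence of approximate MMS~\cite{FG,Lin,HZ}]\label{fact:mms}
For every $\beta<1$ there is $n_\beta$ such that every additive instance with at least $n_\beta$ agents has a $\beta$-MMS allocation. For $\beta\le 7/9$ one can take $n_\beta=1$.
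\end{fact}

\section{Price of Envy-Freeness Up To One Good (EF1)}

This section proves our main result.

\begin{theorem}\label{thm:ef1}
The price of EF1 satisfies the following.
\begin{enumerate}
\item For scaled subadditive valuations, it is at most $\frac{\sqrt n}{2}+1+\frac1{2\sqrt n}$ and at least $\frac{\sqrt n}{2}+1-O(n^{-1/4})$.
\item For scaled additive valuations, it is at least $\frac{\sqrt n}{2}+\frac12-O(n^{-1/2})$, and at least $\frac{\sqrt n}{2}+\frac12$ when $n$ is a perfect square.
\item For unscaled subadditive valuations, it equals $n$.
\end{enumerate}
\end{theorem}

We start with the upper bounds.

\subsection{Priced Allocations}

\begin{definition}
A \emph{priced allocation} is a partial allocation $\calP$ together with \emph{surpluses} $s_i\ge0$ and \emph{prices} $p_j\ge0$ such that
\begin{equation}\label{eq:priced}
v_i(P_i)=s_i+p_i\qquad\text{and}\qquad v_i(P_j)\le s_i+p_j\qquad\text{for all }i,j\in[n].
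\end{equation}
A set $S$ of goods is \emph{wanted} if $v_i(S)>s_i$ for some agent $i$.
\end{definition}

Since $s_i\le v_i(P_i)$, nobody envies an unwanted set. Subsets of unwanted sets are unwanted, and an unwanted set stays unwanted when surpluses rise. The next lemma describes how to \emph{insert} a wanted set. An insertion may lower an agent's value, but it never lowers her surplus.

\begin{lemma}\label{lem:insert}
Let $(\calP,s,p)$ be a priced allocation and let $S\subseteq U$ be wanted. In polynomial time one can find a priced allocation $(\calP',s',p')$ whose bundles are $S,P_1,\dots,P_n$ with one of them discarded, such that
\begin{enumerate}
\item $s_i'\ge s_i$ for all $i$, and $\sw(\calP')\ge\sw(\calP)$;
\item the discarded set is unwanted with respect to $s'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $P_0=S$ and $p_0=\max_i(v_i(S)-s_i)>0$. Form a directed graph on $\{0,1,\dots,n\}$ with an edge from each vertex $a$ to each $i\in[n]$, of length
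\[
\ell(a,i)=s_i+p_a-v_i(P_a)\ge0.
\]
Note that $\ell(i,i)=0$. Let $d(a)$ be the distance from $0$ to $a$. Let $a^*$ minimize $d(a)+p_a$, and let $D$ be the minimum. Define
\[
e_a=(D-d(a))^+,\qquad \hat p_a=p_a-e_a,\qquad s_i'=s_i+e_i .
\]
By the choice of $D$, every $\hat p_a$ is nonnegative and $\hat p_{a^*}=0$. The inequality $d(i)\le d(a)+\ell(a,i)$ gives $e_a\le e_i+\ell(a,i)$. Hence
\begin{equation}\label{eq:slack}
s_i'+\hat p_a-v_i(P_a)=\ell(a,i)+e_i-e_a\ge0\qquad\text{for all }a\text{ and }i.
\end{equation}
Equality holds when $a=i$. It also holds for each edge of a simple shortest path $0=a_0,a_1,\dots,a_t=a^*$, because all vertices of this path are at distance at most $D$.

Give $P_{a_{h-1}}$ to agent $a_h$ for $h=1,\dots,t$, let the other agents keep their bundles, and discard $P_{a^*}$. Each retained set $P_a$ gets the price $\hat p_a$. By~\eqref{eq:slack} and its equality cases, this is a priced allocation. Since $\hat p_{a^*}=0$, the discarded set is unwanted, and
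\[
\sw(\calP')=\sum_{i=1}^n s_i'+\sum_{a=0}^n\hat p_a=\sw(\calP)+\hat p_0\ge\sw(\calP).\qedhere
\]
\end{proof}

\subsection{The Upper Bound for Scaled Valuations}

Algorithm~\ref{alg:main} has two phases. The first forms bundles only inside the sets $W_i$, which lets us compare the surpluses with $\OPT$. The second drops this restriction, which lets us compare the prices with the value of all goods.

\begin{algorithm}[htb]
\caption{\textsc{Alg-EF1-Priced}}\label{alg:main}
\textbf{Input:} An instance with scaled subadditive valuations and an optimal allocation $\calW$.\\
\textbf{Output:} An EF1 allocation $\calA$ with $\OPT\le\big(1+\frac{n+1}{2\sqrt n}\big)\sw(\calA)$.
\begin{algorithmic}[1]
\STATE Start with empty bundles, and with all surpluses and prices equal to $0$
\WHILE{$U\cap W_i$ is wanted for some $i$}
\STATE Insert an inclusion-minimal wanted subset of $U\cap W_i$ \COMMENT{Phase 1}
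\ENDWHILE
\WHILE{$U$ is wanted}
\STATE Insert an inclusion-minimal wanted subset of $U$ \COMMENT{Phase 2}
\ENDWHILE
\RETURN the allocation $\calA$ obtained by applying Fact~\ref{fact:lipton}
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:fair}
Algorithm~\ref{alg:main} terminates, and the partial allocation at the end of Phase 2 is EFX. Moreover, every bundle $B$ of $\calA$ with $|B|\ge2$ contains a good $g$ such that nobody envies $B\setminus\{g\}$ or $\{g\}$. In particular, $\calA$ is EF1.
\end{lemma}

\begin{proof}
An inserted set remains a bundle until it is discarded, and from then on it is unwanted. So no set is inserted twice, and both phases end. The proper subsets of a set are unwanted when it is inserted, and they remain so. This proves EFX.

The stated property therefore holds at the end of Phase 2, with any $g\in B$. At that point $U$ is unwanted, so nobody envies a pool good. During the completion no agent's value falls, and a bundle changes only when a pool good $g$ is added to an unenvied bundle. Thus the property persists.
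\end{proof}

Let $(\calP,s,p)$ and $(\calP',s',p')$ be the priced allocations at the ends of Phases 1 and 2. By Lemma~\ref{lem:insert} and Fact~\ref{fact:lipton},
\begin{equation}\label{eq:monotone}
s_i'\ge s_i\ \text{ for all }i,\qquad \sw(\calA)\ge\sw(\calP')\ge\sw(\calP).
\end{equation}
Every nonempty bundle of $\calP$ lies in exactly one $W_i$. Let $q_i$ be the number of nonempty bundles of $\calP$ inside $W_i$, so that $\sum_i q_i\le n$. Since $s_i\le v_i(P_i)\le1$, the quantity
\[
z_i=\min\{1-s_i,\ q_is_i\}
\]
is nonnegative. The next two lemmas relate $\sum_i z_i$ to $\OPT$ and to $\sw(\calP')$.

\begin{lemma}\label{lem:opt}
$\OPT\le\sw(\calP)+\sum_i z_i$.
\end{lemma}

\begin{proof}
Let $y_i$ be the total price of the $q_i$ bundles inside $W_i$. These bundles and one unwanted set cover $W_i$. By subadditivity and~\eqref{eq:priced},
\begin{equation}\label{eq:cover}
w_i\le(q_i+1)s_i+y_i .
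\end{equation}
Also $w_i\le1\le1+y_i$, so $w_i\le s_i+y_i+z_i$. Now sum over $i$ and use $\sum_i(s_i+y_i)\le\sum_i(s_i+p_i)=\sw(\calP)$.
\end{proof}

\begin{lemma}\label{lem:welfare}
$\sw(\calP')\ge\frac{2\sqrt n}{n+1}\sum_i z_i$.
\end{lemma}

\begin{proof}
Let $\sigma=\min_i s_i'$ and $\lambda=\sigma+\frac1n\sum_j p_j'$. Consider an agent whose surplus is $\sigma$. She values each $P_j'$ at most $\sigma+p_j'$ and the pool at most $\sigma$. Her valuation is scaled and subadditive, so
\[
1\le(n+1)\sigma+\sum_j p_j'\le(n+1)\lambda .
\]
By~\eqref{eq:monotone} and $\sigma\le\lambda$, we have $s_i'-\sigma\ge(s_i-\lambda)^+$. Therefore
\begin{equation}\label{eq:split}
\sw(\calP')=n\lambda+\sum_i(s_i'-\sigma)\ge n\lambda+\sum_i(s_i-\lambda)^+\ge\sum_i\big(q_i\lambda+(s_i-\lambda)^+\big).
\end{equation}
We show that the $i$th term of the last sum is at least $\frac{2\sqrt n}{n+1}z_i$. If $q_i=0$, then $z_i=0$. If $q_i\ge1$, the definition of $z_i$ gives
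\begin{equation}\label{eq:z}
s_i\ge\frac{z_i}{q_i}\qquad\text{and}\qquad 1=(1-s_i)+s_i\ge\frac{q_i+1}{q_i}\,z_i .
\end{equation}
Hence the $i$th term is at least
\[
s_i+\frac{q_i-1}{n+1}\ \ge\ \frac{z_i}{q_i}\Big(1+\frac{q_i^2-1}{n+1}\Big)\ =\ \frac{z_i}{n+1}\Big(\frac n{q_i}+q_i\Big)\ \ge\ \frac{2\sqrt n}{n+1}\,z_i .\qedhere
\]
\end{proof}

\subsection{The Upper Bound for Unscaled Valuations}

\begin{lemma}\label{lem:unscaled}
Every instance with subadditive valuations has an EF1 allocation of welfare at least $\OPT/n$.
\end{lemma}

\begin{proof}
Assume that $w_1=\max_i w_i$. Split $W_1$ as in Fact~\ref{fact:secretive} and let agent $1$ take her favorite bundle. This gives a partial EF1 allocation $\calP$ with $v_1(P_1)\ge w_1/n$.

While some agent envies some set $U\cap W_j$, choose an inclusion-minimal envied subset $S$ of $U\cap W_j$. Give $S$ to agent $j$ if she envies it, and otherwise to any agent who does. The recipient returns her old bundle to the pool. Each step raises one agent's value and leaves the others unchanged, so the process ends. Minimality preserves EF1. The priority rule ensures that an agent $j\ne1$ never envies a bundle contained in $W_j$.

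Consider the final partial allocation. If some $W_j$ with $j\ne1$ contains $n$ nonempty bundles, then $W_1$ lies in the pool, and $v_1(P_1)\ge w_1\ge\OPT/n$. Otherwise, each $W_j$ with $j\ne1$ is covered by at most $n-1$ bundles and the set $U\cap W_j$, none of which $j$ envies. Then $v_j(P_j)\ge w_j/n$ for all agents $j$, including agent $1$. In both cases $\sw(\calP)\ge\OPT/n$, and Fact~\ref{fact:lipton} completes the allocation.
\end{proof}

\subsection{Lower Bounds}

Both constructions modify the instance of~\cite{CKKK,Bei}, in which about $\sqrt n$ agents value disjoint blocks of goods. We use one elementary estimate. If $y_1,\dots,y_k$ differ from each other by at most $1$ and have mean $\bar y\ge2$, then
\begin{equation}\label{eq:harmonic}
\sum_{i=1}^k\frac1{y_i}=\frac k{\bar y}+\sum_{i=1}^k\frac{(y_i-\bar y)^2}{y_i\,\bar y^2}=\frac k{\bar y}+O\Big(\frac k{\bar y^3}\Big).
\end{equation}
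Note also that $1+k^2/n=2k/\sqrt n+O(1/n)$ for $k=\lfloor\sqrt n\rfloor$.

\begin{lemma}\label{lem:additive-lb}
For scaled additive valuations and any $\alpha\in(0,1]$, the prices of EF1 and of $\alpha$-MMS are at least $\frac{\sqrt n}{2}+\frac12-O(n^{-1/2})$. They are at least $\frac{\sqrt n}{2}+\frac12$ when $n$ is a perfect square.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial, so let $1\le k<n$. There are $n$ goods: a good $g_0$, and blocks $T_1,\dots,T_k$ whose sizes differ by at most $1$. Agent $i\le k$ spreads her value evenly over $T_i$. Every other agent has value $1$ for $g_0$. Now replace each value $v_i(g)$ by $(1-\delta)v_i(g)+\delta/n$, for a small $\delta>0$.

All values are positive, so both fairness notions force each agent to receive exactly one good. Letting $\delta\to0$ shows that both prices are at least
\[
\frac{k+1}{1+\sum_{i=1}^k 1/|T_i|}.
\]
If $n=r^2$, take $k=r-1$. Then $|T_i|=r+1$, and the ratio equals $(r+1)/2$. In general take $k=\lfloor\sqrt n\rfloor$. By~\eqref{eq:harmonic}, the denominator is $2k/\sqrt n+O(1/n)$. The ratio is therefore $\frac{\sqrt n}{2}\cdot\frac{k+1}{k}-O(n^{-1/2})$, which suffices.
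\end{proof}

To reach the constant $1$, we make the extra term $s_i$ in~\eqref{eq:cover} unavoidable for every agent. A block of mass slightly above $q$ will be worth almost $q+1$ times as much as one unit of its mass. Each remaining agent will have a private good that contributes to $\OPT$ but adds nothing to a fair share of the blocks.

\begin{lemma}\label{lem:subadditive-lb}
For scaled subadditive valuations, the price of EF1 is at least $\frac{\sqrt n}{2}+1-O(n^{-1/4})$.
\end{lemma}

\begin{proof}
Let $n$ be large, and set
\[
k=\lfloor\sqrt n\rfloor,\qquad r=\lceil n^{1/4}\rceil,\qquad f=r/k,\qquad a=1/f,\qquad b=2n^{-1/4}.
\]
Thus $0<f<1$ and $0<b<1$. Choose integers $q_1,\dots,q_k$ that differ by at most $1$ and sum to $n-r$.

\medskip\noindent\emph{The instance.}
Let $\delta=1/(kH)$ for a large integer $H$. Block $T_i$ consists of $(q_i+f)/\delta$ goods, each of mass $\delta$. For each agent $j>k$ there is also a good $h_j$ of mass $0$. Write $\mu(S)$ for the mass of $S$. The total mass is $n-r+kf=n$.

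Define $\varphi(0)=0$ and, for $x>0$,
\[
\varphi(x)=\min_{t\in\{1,2,\dots\}}\big\{t+b(x-t)+a(x-t)^+\big\}.
\]
The expression in braces is positive, increasing in $x$, and subadditive in the pair $(x,t)$. So $\varphi$ is nondecreasing and subadditive. We claim that
\begin{equation}\label{eq:phi}
\varphi(x)\le1+b(x-1)+a(x-1)^+\qquad\text{and}\qquad q_i+1-b\le\varphi(q_i+f)\le q_i+1 .
\end{equation}
The upper bounds come from $t=1$ and $t=q_i+1$. For the lower bound, let $x=q_i+f$. If $t\ge q_i+1$, the expression equals $(1-b)t+bx\ge q_i+1-b$. If $t\le q_i$, it is at least $t+a(q_i-t)+af\ge q_i+1$.

With $c_i=1/\varphi(q_i+f)$, the valuations are
\[
v_i(S)=c_i\,\varphi\big(\mu(S\cap T_i)\big)\quad(i\le k),\qquad
v_j(S)=\frac1n\max\big\{\mu(S),\ \mathbf 1[h_j\in S]\big\}\quad(j>k).
\]
They are monotone, subadditive, and scaled. Giving $T_i$ to $i$ and $h_j$ to $j$ shows that $\OPT\ge k+1-k/n$.

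\medskip\noindent\emph{The welfare of EF1 allocations.}
Let $C=\sum_i c_i$. We show that every EF1 allocation $\calA$ satisfies
\begin{equation}\label{eq:ef1-welfare}
\sw(\calA)\le 1-\frac kn+C+O_n(\delta),
\end{equation}
where the implicit constant depends only on $n$. Let $x_l=\mu(A_l)$ and $\theta=\min_{j>k}n\,v_j(A_j)$. The EF1 condition for an agent attaining this minimum gives $x_l\le\theta+\delta$ for all $l\in[n]$.

Suppose first that $\theta\le1$. Then $v_j(A_j)\le(1+\delta)/n$ for $j>k$. By~\eqref{eq:phi}, $v_i(A_i)\le c_i(1+(a+b)\delta)$ for $i\le k$. This gives~\eqref{eq:ef1-welfare}.

Suppose next that $\theta=1+\eta$ with $\eta>0$. Then every $j>k$ has $x_j\ge1+\eta$ and $v_j(A_j)=x_j/n$. Put
\[
\Delta=\sum_{j>k}(x_j-1)=-\sum_{i\le k}(x_i-1),\qquad\text{so that}\qquad 0<\eta\le\frac{\Delta}{n-k}.
\]
Let $c_{\min}$ and $c_{\max}$ be the smallest and largest $c_i$. Since $x_i-1\le\eta+\delta$, the first inequality in~\eqref{eq:phi} yields
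\[
v_i(A_i)\le c_i+b\,c_{\min}(x_i-1)+(a+b)\,c_{\max}(\eta+\delta)\qquad(i\le k).
\]
Summing over all agents,
\[
\sw(\calA)\le1-\frac kn+C+\Delta\Big(\frac1n-b\,c_{\min}+\frac{(a+b)\,c_{\max}\,k}{n-k}\Big)+O_n(\delta).
\]
Both $c_{\min}$ and $c_{\max}$ are $(1+o(1))n^{-1/2}$, and $a=(1+o(1))n^{1/4}$. So the coefficient of $\Delta$ is $(-1+o(1))n^{-3/4}$, which is negative for large $n$. This proves~\eqref{eq:ef1-welfare}.

\medskip\noindent\emph{The ratio.}
The numbers $q_i+1-b$ have mean $(n+k-O(n^{1/4}))/k$. By~\eqref{eq:harmonic} and~\eqref{eq:phi},
\[
C\le\frac{k^2}{n+k}+O(n^{-3/4})=\frac{k^2}{n}-\frac1{\sqrt n}+O(n^{-3/4}).
\]
Hence $1-k/n+C\le 2(k-1)/\sqrt n+O(n^{-3/4})$. Letting $H\to\infty$ with $n$ fixed, the price of EF1 is at least
\[
\frac{\sqrt n}{2}\cdot\frac{k+1}{k-1}-O(n^{-1/4})\ \ge\ \frac{\sqrt n}{2}+1-O(n^{-1/4}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ef1}}

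\begin{proof}
For scaled valuations, Lemmas~\ref{lem:opt} and~\ref{lem:welfare} together with~\eqref{eq:monotone} give
\begin{equation}\label{eq:main}
\OPT\le\Big(1+\frac{n+1}{2\sqrt n}\Big)\sw(\calP')\le\Big(\frac{\sqrt n}{2}+1+\frac1{2\sqrt n}\Big)\sw(\calA).
\end{equation}
The allocation $\calA$ is EF1 by Lemma~\ref{lem:fair}. The lower bounds are Lemmas~\ref{lem:additive-lb} and~\ref{lem:subadditive-lb}.

For unscaled valuations, the upper bound is Lemma~\ref{lem:unscaled}. The matching instance is from~\cite{BBS}. There are $n$ goods, each worth $1$ to agent $1$ and $\delta>0$ to every other agent, additively. EF1 forces one good per agent, so the ratio tends to $n$ as $\delta\to0$.
\end{proof}

The partial allocation $\calP'$ in~\eqref{eq:main} is EFX. Conversely, Fact~\ref{fact:lipton} turns any partial EFX allocation into an EF1 allocation with at least the same welfare, so the lower bounds for EF1 apply to EFX.

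\begin{corollary}
For scaled subadditive valuations, the price of EFX is $\frac{\sqrt n}{2}+1+o(1)$.
\end{corollary}

\section{Price of Approximate Maximin Share Guarantees}

In this section valuations are scaled and additive.

\begin{theorem}\label{thm:mms}
For every fixed $\alpha\in(0,1)$, the price of $\alpha$-MMS is $\Theta(\sqrt n)$ as $n\to\infty$. If $\alpha\le\frac12$, the prices of $\alpha$-MMS and of $\alpha$-GMMS lie between $\frac{\sqrt n}{2}+\frac12-O(n^{-1/2})$ and $\frac{\sqrt n}{2}+1+\frac1{2\sqrt n}$.
\end{theorem}

Algorithm~\ref{alg:main} handles $\alpha\le\frac12$. For larger $\alpha$ we follow~\cite{BBS} in treating low and high optimal welfare separately. Throughout the next two subsections, $n\ge2$, and $\beta\in[\frac12,1]$ is such that every additive instance with between $n/2$ and $n$ agents has a $\beta$-MMS allocation.

\subsection{An Absolute Welfare Guarantee}

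The following lemma adapts the greedy rule of~\cite{BBS}, which builds on~\cite{AMNS}.

\begin{lemma}\label{lem:mms-abs}
There is a $\beta$-MMS allocation of welfare at least $1/10$.
\end{lemma}

\begin{proof}
Let $N$ and $G$ denote the remaining agents and goods, and let $\pi_i=v_i(G)/|N|$. Repeat the following step at most $\lfloor n/2\rfloor$ times, stopping early if it is impossible. Among the pairs $(i,g)\in N\times G$ with $v_i(g)\ge\pi_i$, choose one that maximizes $v_i(g)$, give $g$ to $i$, and remove both. Finally, take a $\beta$-MMS allocation of the remaining instance.

Removing one agent and one good does not lower the maximin share of another agent, since she can dissolve the bundle of her partition that contains the good. Also, $\pi_i$ is at least the current maximin share of $i$. So the resulting allocation is $\beta$-MMS. Let $Z$ be its welfare, and assume that $Z\le\frac12$.

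Consider a step in which the recipient gets value $u$ from a good $g$, and let $i$ be an agent who remains. If $v_i(g)<\pi_i$, then $\pi_i$ does not fall. Otherwise $v_i(g)\le u$, and $\pi_i$ falls by at most $u/|N|\le2u/n$. Thus $\pi_i\ge(1-2Z)/n$ holds throughout for all $i\in N$.

If all $\lfloor n/2\rfloor\ge n/3$ steps are made, each recipient gets at least $(1-2Z)/n$. Otherwise, at least $n/2$ agents remain, and each such agent $i$ values every remaining good below $\pi_i$. Taking goods in decreasing order of value, she can form $|N|$ disjoint bundles with values in $[\pi_i/2,\pi_i]$. She therefore receives at least $\beta\pi_i/2\ge\pi_i/4$. In both cases $Z\ge(1-2Z)/8$, that is, $Z\ge1/10$.
\end{proof}

\subsection{The Case of High Optimal Welfare}

We serve agents with large $w_i$ from a random sample of the goods. The sample seriously harms only a few bundles in the maximin partition of any other agent. The agents we serve leave the instance, which makes up for these bundles.

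\begin{lemma}\label{lem:mms-high}
Let $\varepsilon\in(0,1)$ and $L=\sqrt{n/\varepsilon}$. There is a $(1-\varepsilon)\beta$-MMS allocation of welfare at least $\frac{\OPT}{48L}-1$.
\end{lemma}

\begin{proof}
Let $\tau_i=w_i/(8L)$ and $K=\{i:\tau_i\ge1/n\}$. For a set $S$ of agents, call $w(S)=\sum_{i\in S}w_i$ its weight. Then $w(K)\ge\OPT-8L$, and $\tau_i\ge\MMS_i$ for all $i\in K$.

Let $R$ contain each good independently with probability $1/L$. Let $K_1$ consist of the agents $i\in K$ who value some good of $W_i$ at least $\tau_i$, and let $X_i$ consist of one such good. For $i\in K_2=K\setminus K_1$, let $X_i=W_i\cap R$. Call $i\in K$ \emph{successful} if $v_i(X_i)\ge\tau_i$.

For $i\in K_2$, the variable $v_i(X_i)$ has mean $8\tau_i$ and variance at most $\tau_iw_i/L=8\tau_i^2$. By Chebyshev's inequality, $i$ fails with probability at most $8/49<1/4$. By Markov's inequality, with probability at least $1/2$ the successful agents have weight at least $w(K)/2$.

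Fix in advance, for each agent $j$, a partition into $n$ bundles that attains $\MMS_j$. Call a bundle $B$ of this partition \emph{damaged} if $v_j(B\cap R)>\varepsilon v_j(B)$. This has probability at most $1/(\varepsilon L)$, independently for the $n$ bundles. So the expected number of damaged bundles of $j$ is at most $n/(\varepsilon L)=L$. By a Chernoff bound~\cite[Theorem~4.4]{MU}, their number is at least $6L$ with probability at most $2^{-6L}$. Since $n2^{-6L}\le n2^{-6\sqrt n}<1/2$, we can fix $R$ so that the successful agents have weight at least $w(K)/2$ and every agent has fewer than $6L$ damaged bundles.

Let $S$ be the set of successful agents. If $|S|>n/2$, keep only the $\lfloor n/2\rfloor$ heaviest, which retains at least a third of the weight. If now $|S\cap K_2|<6L$, delete the members of $K_2$ from $S$. The final set satisfies
\[
w(S)\ge\frac{\OPT-8L}{6}-6L\ge\frac{\OPT}{6}-8L .
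\]
Give $X_i$ to each $i\in S$. These agents obtain their full maximin shares, and their total value is at least $w(S)/(8L)\ge\frac{\OPT}{48L}-1$.

Consider an agent $j\notin S$. From her partition, discard every bundle that contains a good given to an agent of $S\cap K_1$. If $S\cap K_2\ne\emptyset$, also discard her damaged bundles, which number fewer than $6L\le|S\cap K_2|$. At least $n-|S|$ bundles are left, and the unallocated goods in each are worth at least $(1-\varepsilon)\MMS_j$ to her. So her maximin share in the remaining instance is at least $(1-\varepsilon)\MMS_j$. That instance has at least $n/2$ agents, and a $\beta$-MMS allocation of it completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mms}}

\begin{proof}
The lower bounds follow from Lemma~\ref{lem:additive-lb}, because $\alpha$-GMMS implies $\alpha$-MMS.

Suppose that $\alpha\le\frac12$. By~\eqref{eq:main}, it suffices to show that the output $\calA$ of Algorithm~\ref{alg:main} is $\frac12$-GMMS. The property in Lemma~\ref{lem:fair} is known to imply this~\cite{BBKN}; we recall the argument. Fix $J\subseteq[n]$, an agent $i\in J$, and a partition of $\bigcup_{j\in J}A_j$ into $|J|$ parts. Let $h$ be the number of singleton bundles $A_j$ with $j\in J\setminus\{i\}$. At least $|J|-h$ parts avoid these $h$ goods. Those parts lie in the union of the other $|J|-h$ bundles, each of which is worth at most $2v_i(A_i)$ to $i$ by Lemma~\ref{lem:fair}. So some part is worth at most $2v_i(A_i)$ to her.

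Now suppose that $\alpha>\frac12$. Choose $\beta\in(\alpha,1)$ and put $\varepsilon=1-\alpha/\beta$. By Fact~\ref{fact:mms}, Lemmas~\ref{lem:mms-abs} and~\ref{lem:mms-high} apply for all $n\ge2n_\beta$. Let $Z$ be the largest welfare of an $\alpha$-MMS allocation. The two lemmas give
\[
\OPT\le48L(Z+1)\le528\sqrt{n/\varepsilon}\;Z .
\]
For $\alpha<7/9$, and in particular for $\alpha=3/4$, we may take $\beta=7/9$, and the bound holds for all $n\ge2$.
\end{proof}

\section{Discussion}

We have determined the price of EF1 for subadditive valuations up to an additive $o(1)$ in the scaled case, and exactly in the unscaled case. We have also found the order of the price of $\alpha$-MMS for every fixed $\alpha<1$. The following questions remain open.
\begin{enumerate}
\item For scaled additive valuations, our bounds for EF1 and for $\frac12$-MMS differ by $\frac12+o(1)$. Are these prices $\frac{\sqrt n}{2}+\frac12+o(1)$? The construction in Lemma~\ref{lem:subadditive-lb} relies on non-additive valuations.
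\item Is the price of $\alpha$-MMS equal to $(\frac12+o(1))\sqrt n$ also for $\frac12<\alpha<1$? Our constant in this range depends on $\alpha$.
\item Can the ratio $(\frac12+o(1))\sqrt n$ for EF1 be attained in polynomial time for additive valuations? The appendix comes within a factor of about two.
\end{enumerate}

\appendix
\section*{Appendix}

\section{A Polynomial-Time Variant}

Restricting bundles to intervals of a line, as in~\cite{BBS}, bounds the number of insertions.

\begin{proposition}
Given value queries to scaled subadditive valuations and any allocation $\calW$, one can compute in polynomial time an EF1 allocation of welfare at least $\sw(\calW)/(\sqrt n+2)$.
\end{proposition}

\begin{proof}
Order the goods so that each $W_i$ is an interval. Start from the empty priced allocation. While the pool contains a wanted interval, insert an inclusion-minimal such interval. As in Lemma~\ref{lem:fair}, no interval is inserted twice, so there are $O(m^2)$ insertions. Let $(\calP,s,p)$ be the result. Every proper subinterval of a bundle is unwanted, so $\calP$ is EF1. By Fact~\ref{fact:lipton}, it suffices to bound $\sw(\calP)$.

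The bundles and the maximal intervals of the pool cut the line into at most $2n+1$ pieces. Let $q_i$ be the number of cuts in the interior of $W_i$, so that $\sum_i q_i\le2n$. The intersection of $W_i$ with a piece is either a whole bundle or unwanted. Hence~\eqref{eq:cover} holds, where $y_i$ is the total price of the nonempty bundles inside $W_i$. With $z_i=\min\{1-s_i,q_is_i\}$, the proof of Lemma~\ref{lem:opt} gives $\sw(\calW)\le\sw(\calP)+\sum_i z_i$.

Let $\lambda=\min_i s_i+\frac1n\sum_j p_j$. Covering all goods by the pieces gives $\lambda\ge1/(2n+1)$. As in~\eqref{eq:split},
\[
\sw(\calP)\ge\sum_i\Big(\frac{q_i\lambda}{2}+(s_i-\lambda)^+\Big).
\]
If $q_i=0$, then $z_i=0$. If $q_i=1$, the $i$th term is at least $s_i/2\ge z_i/2$. If $q_i\ge2$, then by~\eqref{eq:z} it is at least
\[
s_i+\frac{q_i-2}{4n+2}\ \ge\ \frac{4n/q_i+q_i-1}{4n+2}\,z_i\ \ge\ \frac{4\sqrt n-1}{4n+2}\,z_i\ \ge\ \frac{z_i}{\sqrt n+1}.
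\]
Thus $\sum_i z_i\le(\sqrt n+1)\sw(\calP)$, and the claim follows.
\end{proof}

For additive valuations an optimal $\calW$ is easy to compute, so the ratio against $\OPT$ is $\sqrt n+2$. For subadditive valuations with demand queries, Feige's $2$-approximation~\cite{Feige} gives the ratio $2\sqrt n+4$, compared with $16\sqrt n$ in~\cite{BBS}.

\end{document}
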